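\documentclass{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\nwd}{\mathsf{nwd}}
\newcommand{\hc}{\mathsf{HC}}
\newcommand{\pr}{\mathsf{PR}}
\newcommand{\id}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\lav}{\mathbb{L}}
\newcommand{\mil}{\mathbb{MI}}
\newcommand{\li}{\mathbb{L}(\mathcal{I}^+)}
\newcommand{\mi}{\mathbb{MI}(\mathcal{I}^+)}
\newcommand{\restr}[2]{#1\upharpoonright{#2}}
\newcommand{\cat}{{}^\frown}
\newcommand{\suc}{\operatorname{succ}}
\newenvironment{proofclaim}{\noindent\textbf{Proof of the claim.} }{\hfill\rule{0.5em}{0.5em}\medskip}

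\title[Quasi-generic and half Cohen reals]{Quasi-generic and half Cohen reals in Laver forcing associated with a co-ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guzm\'an, Nieto-de la Rosa and Ramos-Garc\'ia used the Kat\v{e}tov order to characterize the co-ideals whose Laver forcing adds Cohen reals. We extend their theorem from the closed nowhere dense sets to every analytic $\sigma$-ideal of compact sets, and show that the extension fails for coanalytic ones. As a consequence, we determine when Laver and Miller forcing associated with a co-ideal add half Cohen reals, which answers a question of those authors. We then define, from a pairing function alone, an $F_{\sigma\delta}$ ideal whose Laver and Miller forcings add a half Cohen real and no Cohen real. This answers a question of Zapletal and a question of Khomskii and Laguzzi. The complexity of the ideal is optimal. Finally, the existence of a $\sigma$-centered forcing with the same two properties is independent of $\mathsf{ZFC}$.
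\end{abstract}

\maketitle

\section{Introduction.}

The reals added by a tree forcing built from an ideal can often be read off from the position of that ideal in the Kat\v{e}tov order. Our ideals live on countable sets. Unless we say otherwise, they are proper and contain the finite sets. We write $\id^+$ for the co-ideal of sets outside $\id$, which are called \emph{positive}, and $\restr{\id}{X}$ for $\id\cap\mathcal P(X)$. For ideals $\id_0$ on $X_0$ and $\id_1$ on $X_1$, the relation $\id_0\leq_K\id_1$ means that some $f:X_1\to X_0$ satisfies $f^{-1}[A]\in\id_1$ for all $A\in\id_0$. Such an $f$ is a \emph{Kat\v{e}tov function}, and $\equiv_K$ is the induced equivalence.

Two known ideals will be important. Let $\mathbb Q$ be the set of eventually zero elements of $2^\omega$; then $\nwd$ is the ideal of its nowhere dense subsets. The ideal $\hc$, introduced in \cite{GNR}, is generated on $\omega^{<\omega}$ by the sets
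\[
H_r=\{s\in\omega^{<\omega}:\forall i<|s|\ (s(i)\neq r(i))\},\qquad r\in\omega^\omega .
\]

For a tree $T\subseteq\omega^{<\omega}$ and $\tau\in T$, let $\suc_T(\tau)=\{n:\tau\cat n\in T\}$, and let $T_\tau$ consist of the nodes of $T$ comparable with $\tau$. The \emph{stem} of $T$ is its shortest node with more than one immediate successor, $[T]$ is its set of branches, and $\langle s\rangle$ is the basic open set determined by a finite sequence $s$. Given an ideal $\id$ on $\omega$, the Miller forcing $\mi$ consists of the nonempty trees $T$ in which every node has an extension $\tau$ with $\suc_T(\tau)\in\id^+$. The Laver forcing $\li$ consists of those in which $\suc_T(\tau)\in\id^+$ for every node $\tau$ extending the stem. Both are proper, are ordered by inclusion, and add a generic branch $\dot r_{gen}$. As in \cite{GNR}, a forcing \emph{adds} a real of some kind if at least one condition forces that such a real exists. For Cohen reals, the following is known.

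\begin{theorem}[Sabok and Zapletal \cite{SZ}; Guzm\'an, Nieto-de la Rosa and Ramos-Garc\'ia \cite{GNR}]\label{known}
For an ideal $\id$ on $\omega$, the following are equivalent:
\begin{enumerate}
\item $\li$ adds a Cohen real;
\item $\mi$ adds a Cohen real;
\item $\nwd\leq_K\restr{\id}{X}$ for some $X\in\id^+$.
\end{enumerate}
\end{theorem}

The Miller case is Theorem 3.6 of \cite{SZ}. The Laver case is Theorem 2.1 of \cite{GNR}; it builds on unpublished notes of Brendle and extends the result of B{\l}aszczyk and Shelah \cite{BS} for ultrafilters.

A function $h\in\omega^\omega$ is a \emph{half Cohen real} over $V$ if it agrees infinitely often with every $r\in\omega^\omega\cap V$. Fremlin asked whether adding such a real always adds a Cohen real. The answer is negative.

\begin{theorem}[Zapletal \cite{Z}]\label{zap}
There is a proper, Baire category preserving forcing that adds a half Cohen real and no Cohen real.
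\end{theorem}

Zapletal's forcing comes from infinite-dimensional topology, and Question 3.2 of \cite{Z} asks for a combinatorial example that does not mention dimension. Khomskii and Laguzzi \cite{KL} proposed the forcing $\mathbb{IE}$ of infinitely often equal trees. Some of its conditions force that a Cohen real is added, and they left open whether any condition forces the opposite. In Section 5 of \cite{GNR}, the problem is approached through $\li$ and $\mi$. It is shown there that both add a half Cohen real if $\hc\leq_K\restr{\id}{X}$ for some positive $X$, and that $\nwd\not\leq_K\hc$. However, a restriction of $\hc$ is Kat\v{e}tov above $\nwd$, so $\hc$ itself is not a solution, and the problem was left open.

The paper is organized as follows. In Section 2 we extend Theorem \ref{known} to an arbitrary analytic $\sigma$-ideal $\C$ of compact sets and an arbitrary ideal $\id$. The forcing $\li$ adds a point outside all ground model members of $\C$ if and only if $\mi$ does, and this is equivalent to a Kat\v{e}tov condition (Theorem \ref{main}). The hypothesis ``analytic'' cannot be weakened to ``coanalytic''.

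In Section 3 we introduce an ideal $\pr$, defined from a pairing function, and use it to prove that the sufficient condition of \cite{GNR} for adding half Cohen reals is also necessary (Theorem \ref{half}). For Miller forcing this answers Question 5.5 of \cite{GNR}. It also settles the Laver case, where pure decision is not available for unbounded names.

In Section 4 we show that $\lav(\pr^+)$ and $\mil(\pr^+)$ add a half Cohen real and no Cohen real (Theorem \ref{example}). This answers Zapletal's question and gives an elementary proof of Theorem \ref{zap}. We deduce a positive answer to the question of Khomskii and Laguzzi (Theorem \ref{ie}), and we prove that the example is optimal in two senses. Section 5 treats ultrafilters and $\sigma$-centered forcing.

Compact metric spaces of $V$ and their Borel subsets are reinterpreted in generic extensions as usual. Inclusions between such sets are absolute, and reinterpretation commutes with countable unions and intersections. For Laver conditions, $S\leq_0T$ means that $S\leq T$ and the stems are equal. We need one standard fact; see \cite[Proposition 1.6]{GNR}.

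\begin{proposition}[Pure decision]\label{pure}
For every $T\in\li$ and every sentence of the forcing language, some $S\leq_0T$ decides the sentence.
\end{proposition}

\section{When can $\li$ add quasi-generic points?}

In this section $(Z,d)$ is a nonempty compact metric space and $K(Z)$ is its hyperspace of compact subsets. We fix a \emph{$\sigma$-ideal of compact sets} $\C\subseteq K(Z)$, that is, a family closed under compact subsets and under those countable unions that are compact. We always assume that $\C$ contains the singletons. In particular:
\begin{equation}\label{seq}
\text{if $C\in\C$ and $d(y_k,C)\to0$, then $C\cup\{y_k:k<\omega\}\in\C$.}
\end{equation}

\begin{definition}
Let $\id$ be an ideal on $\omega$.
\begin{enumerate}
\item A point of $Z$ in a generic extension is \emph{$\C$-quasi-generic} if it belongs to no member of $\C$ from $V$.
\item For a countable $D\subseteq Z$, let $\C_D=\{A\subseteq D:\overline A\in\C\}$.
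\item An \emph{$\id$-witness} is a function $f:X\to Z$, with $X\in\id^+$, such that $f^{-1}[C]\in\id$ for every $C\in\C$.
\item A compact set $L\subseteq Z$ is \emph{$\id$-thin} if it contains the range of no $\id$-witness.
\end{enumerate}
\end{definition}

Ideals of the form $\C_D$ are studied in \cite{KS}, following \cite{SZ}. We allow $\C_D$ to be improper, in which case it is Kat\v{e}tov below no proper ideal.

\begin{lemma}\label{witness}\leavevmode
\begin{enumerate}
\item If $f:X\to Z$ is an $\id$-witness and $C\in\C$, then the set $Y=\{n\in X:d(f(n),C)\leq2^{-n}\}$ belongs to $\id$.
\item For a countable $D\subseteq Z$, the set $\overline D$ fails to be $\id$-thin if and only if $\C_D\leq_K\restr{\id}{X}$ for some $X\in\id^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{seq}, $C\cup f[Y]\in\C$, and the preimage of this set contains $Y$.

(2) A Kat\v{e}tov function $X\to D$ is an $\id$-witness, because $C\cap D\in\C_D$ for all $C\in\C$. Conversely, given an $\id$-witness $f:X\to\overline D$, choose $g:X\to D$ with $d(f(n),g(n))\leq2^{-n}$. If $A\in\C_D$, then (1) applied to $\overline A$ gives $g^{-1}[A]\in\id$.
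\end{proof}

Kechris, Louveau and Woodin \cite[Theorem 11]{KLW} proved that an analytic $\sigma$-ideal of compact sets is $G_\delta$ in $K(Z)$. This is how definability enters the next lemma; the particular $\sigma$-ideals to which we apply it are visibly $G_\delta$. The proof adapts the fusion used for nowhere dense trees in \cite[Theorem 2.1]{GNR}.

\begin{lemma}\label{fusion}
Assume that $\C$ is analytic and $L\subseteq Z$ is $\id$-thin. If $T\in\li$ and $T\Vdash\dot x\in L$, then there are $S\leq_0T$ and $C\in\C$ such that $S\Vdash\dot x\in C$.
\end{lemma}

\begin{proof}
Write $\C=\bigcap_j\mathcal V_j$ with each $\mathcal V_j$ open. Let $\mathcal G_j$ consist of the compact sets all of whose compact subsets belong to $\mathcal V_j$. Its complement is a projection of the compact set $\{(E,F):E\subseteq F,\ E\notin\mathcal V_j\}$. So $\mathcal G_j$ is open and closed under compact subsets, and $\C=\bigcap_j\mathcal G_j$. The closed $\varepsilon$-neighborhoods of a compact set converge to it in $K(Z)$. Hence every member of $\C$ has an open neighborhood whose closure is in $\mathcal G_j$.

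Call $y\in L$ a \emph{limit} of a condition $R\leq T$ if, for each open $O\ni y$, some $R'\leq_0R$ forces $\dot x\in O$.

\begin{claim}
Every $R\leq T$ has a limit.
\end{claim}

\begin{proofclaim}
Otherwise $L$ is covered by finitely many open sets $O$ such that no $R'\leq_0R$ forces $\dot x\in O$. Applying Proposition \ref{pure} once for each of them, we obtain an extension of $R$ that forces $\dot x\notin L$.
\end{proofclaim}

List the nodes of $T$ extending the stem as $(\tau_k)_{k<\omega}$, so that each node comes after its proper initial segments. We will decide recursively which nodes are \emph{kept}, starting by keeping the stem $\tau_0$. At stage $k$ we decide this for the immediate successors of $\tau_k$, and we choose $C_k\in\C$ and an open set $O_k$. If $\tau_k$ is kept, we also choose a condition $S^k\leq T$ with stem $\tau_k$. The requirements are:
\begin{enumerate}
\item[(a)] $C_0\cup\dots\cup C_k\subseteq O_k$ and $\overline{O_k}\in\mathcal G_k$;
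\item[(b)] if $\sigma$ is a kept immediate successor of $\tau_k$, then $\sigma\in S^k$ and $S^k_\sigma$ has a limit in $C_k$;
\item[(c)] if $\tau_k$ is a kept immediate successor of $\tau_i$, then $S^k\leq_0S^i_{\tau_k}$ and $S^k\Vdash\dot x\in\bigcap_{i\leq j<k}O_j$.
\end{enumerate}

Consider stage $k$. If $\tau_k$ is not kept, we keep none of its successors and put $C_k=\emptyset$. Suppose that it is kept. For $k=0$, let $S^0=T$. For $k>0$, let $\tau_i$ be the immediate predecessor of $\tau_k$. By (a) and (b), the open set $\bigcap_{i\leq j<k}O_j$ contains a limit of $S^i_{\tau_k}$, so there is $S^k$ as in (c). For each $n\in\suc_{S^k}(\tau_k)$, choose a limit $f(n)$ of $S^k_{\tau_k\cat n}$. Since $L$ is $\id$-thin, there is $C_k\in\C$ with $f^{-1}[C_k]\in\id^+$. We keep $\tau_k\cat n$ exactly when $n\in f^{-1}[C_k]$. In all cases, we finish the stage by choosing $O_k$ as in (a).

Let $S$ consist of the kept nodes and the initial segments of the stem. Then $S\in\li$ and $S\leq_0T$. By (c), $S_{\tau_k}\leq S^k$ whenever $\tau_k$ is kept. Fix $j$. Every branch of $S$ passes through a first node $\tau_k$ with $k>j$. The immediate predecessor of this node is some $\tau_i$ with $i\leq j$, so $S_{\tau_k}\Vdash\dot x\in O_j$. These conditions $S_{\tau_k}$ are predense below $S$, and hence $S\Vdash\dot x\in O_j$. Thus $S$ forces $\dot x$ into $C=\bigcap_j\overline{O_j}$. This set belongs to every $\mathcal G_j$, and therefore to $\C$.
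\end{proof}

We can now prove the general characterization.

\begin{theorem}\label{main}
Let $\C$ be an analytic $\sigma$-ideal of compact subsets of $Z$ containing the singletons, and let $\id$ be any ideal on $\omega$. The following are equivalent:
\begin{enumerate}
\item $\li$ adds a $\C$-quasi-generic point;
\item $\mi$ adds a $\C$-quasi-generic point;
\item $Z$ is not a countable union of $\id$-thin compact sets;
\item there is a nonempty countable $D\subseteq Z$ such that, for every open set $U$ meeting $D$, there is $X\in\id^+$ with $\C_{D\cap U}\leq_K\restr{\id}{X}$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(3)$ Suppose that $Z=\bigcup_mL_m$ with each $L_m$ $\id$-thin, and let $\dot x$ name a point of $Z$. Every condition has an extension forcing $\dot x\in L_m$ for some $m$. By Lemma \ref{fusion}, a further extension forces $\dot x$ into a ground model member of $\C$.

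$(3)\Rightarrow(4)$ Let $W$ be the union of all open sets that can be covered by countably many $\id$-thin compact sets. By second countability, $W$ has such a cover too, so $Z\setminus W\neq\emptyset$. Let $D$ be a countable dense subset of $Z\setminus W$. If $U$ is open and meets $D$, then $U\not\subseteq W$, while $U\subseteq W\cup\overline{D\cap U}$. So $\overline{D\cap U}$ is not $\id$-thin, and Lemma \ref{witness}(2) applies.

$(4)\Rightarrow(2)$ We build a tree $R$ and open sets $U_\tau$ meeting $D$, for $\tau\in R$, starting with $U_\emptyset=Z$. Given $U_\tau$, use (4) to choose an $\id$-witness $f_\tau:X_\tau\to D\cap U_\tau$, and put $\suc_R(\tau)=X_\tau$. For $n\in X_\tau$, let $U_{\tau\cat n}$ be an open neighborhood of $f_\tau(n)$ of diameter at most $2^{-|\tau|-n}$ whose closure lies in $U_\tau$. Then $R\in\mi$. Below $R$, let $\dot x$ name the unique point of $\bigcap_m\overline{U_{\restr{\dot r_{gen}}{m}}}$.

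Let $S\leq R$ and $C\in\C$, and take $\tau\in S$ with $\suc_S(\tau)\in\id^+$. By Lemma \ref{witness}(1), some $n\in\suc_S(\tau)$ satisfies $d(f_\tau(n),C)>2^{-n}$. Then $\overline{U_{\tau\cat n}}$ misses $C$, so $S_{\tau\cat n}\Vdash\dot x\notin C$. Hence $R$ forces that $\dot x$ is $\C$-quasi-generic.

$(2)\Rightarrow(1)$ Let $T\in\mi$ force that $\dot x$ is $\C$-quasi-generic. We build a tree $R\in\li$ with empty stem. To each $\tau\in R$ we attach a Miller condition $T^\tau\leq T$, with stem $s_\tau$, and a closed set $B_\tau$ of diameter at most $2^{-|\tau|}$, so that:
\begin{enumerate}
\item[(a)] $\suc_R(\tau)=\suc_{T^\tau}(s_\tau)\in\id^+$;
\item[(b)] $T^\tau\Vdash\dot x\in B_\tau$;
\item[(c)] $T^{\tau\cat n}\leq T^\tau_{s_\tau\cat n}$ and $B_{\tau\cat n}\subseteq B_\tau$ for $n\in\suc_R(\tau)$.
\end{enumerate}
This is possible because a compact set is a finite union of closed sets of any prescribed small diameter. Below $R$, let $\dot z$ be the $\li$-name for the unique point of $\bigcap_mB_{\restr{\dot r_{gen}}{m}}$.

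Suppose that $R'\leq R$ forces $\dot z\in C$ for some $C\in\C$. Then $B_\tau$ meets $C$ for every $\tau\in R'$. Let $S$ be the set of initial segments of the nodes $s_\tau$, $\tau\in R'$. By (a) and (c), $S$ is a Miller condition below $T$, and $S_{s_\tau}\leq T^\tau$ for $\tau\in R'$. For each $m$, the conditions $S_{s_\tau}$ with $\tau\in R'\cap\omega^m$ are predense below $S$, so $S\Vdash d(\dot x,C)\leq2^{-m}$. Hence $S\Vdash\dot x\in C$, a contradiction. Therefore $R$ forces that $\dot z$ is $\C$-quasi-generic.
\end{proof}

When $\C$ is self-similar, a single ideal is enough in (4).

\begin{coro}\label{homogeneous}
Let $\C$ be analytic, and let $D$ be a countable dense subset of $Z$ with $\C_{D\cap U}\leq_K\C_D$ for every nonempty open $U$. Then each of $\li$ and $\mi$ adds a $\C$-quasi-generic point if and only if $\C_D\leq_K\restr{\id}{X}$ for some $X\in\id^+$.
\end{coro}

\begin{proof}
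If there is such an $X$, then (4) of Theorem \ref{main} holds. If there is none, then $Z$ is $\id$-thin by Lemma \ref{witness}(2), so (3) fails.
\end{proof}

For $Z=2^\omega$ and $D=\mathbb Q$, the maps $q\mapsto s\cat q$ verify the hypothesis for the closed nowhere dense sets, and we recover Theorem \ref{known}. They also verify it for the closed null sets. Thus either forcing adds a real outside all ground model closed null sets exactly when some restriction of $\id$ to a positive set is Kat\v{e}tov above $\{A\subseteq\mathbb Q:\overline A\text{ is null}\}$.

\begin{proposition}
Theorem \ref{main} fails for some coanalytic $\sigma$-ideal of compact sets.
\end{proposition}

\begin{proof}
Let $\C$ be the coanalytic $\sigma$-ideal of countable compact subsets of $2^\omega$, and let $\id$ be the ideal of finite sets. Every new real is $\C$-quasi-generic, so (1) and (2) hold. Every sequence in $2^\omega$ has a convergent subsequence, so $2^\omega$ is $\id$-thin and (3) and (4) fail.
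\end{proof}

\section{When can $\li$ add half Cohen reals?}

The definition of a half Cohen real involves neither a compact space nor a family of sets closed under unions. We obtain both by replacing $\hc$ with an equivalent ideal that behaves better.

\begin{definition}
Fix $\pi_0,\pi_1:\omega\to\omega$ such that $n\mapsto(\pi_0(n),\pi_1(n))$ is a bijection from $\omega$ onto $\omega\times\omega$. Let $\Pi$ be the set of finite compositions of $\pi_0$ and $\pi_1$, including the identity. The \emph{projection ideal} is
\[
\pr=\{A\subseteq\omega:\forall\pi\in\Pi\ (\pi[A]\neq\omega)\}.
\]
\end{definition}

Put $p_i=\pi_0\circ\pi_1^i\in\Pi$. These functions are independent, in the following sense, as an induction on $|s|$ shows:
\begin{equation}\label{indep}
\forall s\in\omega^{<\omega}\ \exists n\ \forall i<|s|\ (p_i(n)=s(i)).
\end{equation}
We also fix a list $(\rho_i)_{i<\omega}$ of $\Pi$ in which each element occurs infinitely often.

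\begin{proposition}\label{basic}\leavevmode
\begin{enumerate}
\item $\pr$ is an $F_{\sigma\delta}$ ideal.
\item $\restr{\pr}{X}\leq_K\pr$ for every $X\in\pr^+$.
\item $\pr\equiv_K\hc$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The family $\pr$ is closed under subsets, contains the finite sets and omits $\omega$. Let $A,B\in\pr$ and $\pi\in\Pi$. Choose $a\notin\pi_0[\pi[A]]$ and $b\notin\pi_1[\pi[B]]$. The number $k$ with $\pi_0(k)=a$ and $\pi_1(k)=b$ is not in $\pi[A\cup B]$. So $A\cup B\in\pr$. The complexity is clear from the form $\forall\pi\,\exists k\,(A\cap\pi^{-1}\{k\}=\emptyset)$ of the definition.

(2) Take $\pi\in\Pi$ with $\pi[X]=\omega$, and $e:\omega\to X$ such that $\pi\circ e$ is the identity. For $A\in\restr{\pr}{X}$ we have $e^{-1}[A]\subseteq\pi[A]$, and $\pi[A]\in\pr$ because $\Pi$ is closed under composition.

(3) By \eqref{indep}, there is $\psi:\omega^{<\omega}\to\omega$ with $p_i(\psi(s))=s(i)$ for $i<|s|$. Given $A\in\pr$, choose $r$ with $r(i)\notin p_i[A]$ for all $i$. Then $\psi^{-1}[A]\subseteq H_r$. So $\pr\leq_K\hc$.

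For the other direction, let $\varphi(n)=(\rho_0(n),\dots,\rho_n(n))$. Suppose that $A=\varphi^{-1}[H_r]$ satisfies $\pi[A]=\omega$ for some $\pi\in\Pi$, and take $i$ with $\rho_i=\pi_0\circ\pi$. The fibers of $\pi_0$ are infinite, so $\rho_i(n)=r(i)$ for some $n\in A$ with $n\geq i$. This contradicts $\varphi(n)\in H_r$.
\end{proof}

Let $\Omega$ be the Stone space of the countable Boolean algebra generated by the sets $\pi^{-1}\{k\}$, for $\pi\in\Pi$ and $k<\omega$. It is compact and metrizable. The algebra contains the finite sets, so we may regard $\omega$ as a dense subset of $\Omega$. Let $U_{\pi,k}$ be the clopen set with $U_{\pi,k}\cap\omega=\pi^{-1}\{k\}$, and define
\[
\mathcal H=\{C\in K(\Omega):\forall\pi\in\Pi\ \exists k\ (C\cap U_{\pi,k}=\emptyset)\}.
\]

\begin{lemma}\label{compact}
$\mathcal H$ is a $G_\delta$ $\sigma$-ideal of compact sets containing the singletons, and $\mathcal H_\omega=\pr$. A generic extension contains a half Cohen real over $V$ if and only if it contains an $\mathcal H$-quasi-generic point.
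\end{lemma}

\begin{proof}
Clearly $\mathcal H$ is $G_\delta$ and closed under compact subsets, and $\mathcal H_\omega=\pr$. It contains the singletons because, for fixed $\pi$, the sets $U_{\pi,k}$ are pairwise disjoint. Let $C=\bigcup_iC_i$ be compact, with each $C_i\in\mathcal H$, and let $\pi\in\Pi$. Choose $k_i$ such that $C_i$ misses $U_{p_i\circ\pi,k_i}$. By compactness, $C$ misses $\bigcap_{i<m}U_{p_i\circ\pi,k_i}$ for some $m$. By \eqref{indep}, there is $k$ with $p_i(k)=k_i$ for all $i<m$. Then $U_{\pi,k}$ is contained in that intersection. So $C\in\mathcal H$.

Let $h$ be a half Cohen real. By \eqref{indep} and compactness, there is $x\in\bigcap_iU_{p_i,h(i)}$. Given $C\in\mathcal H$ from $V$, choose $r\in V$ such that $C$ misses every $U_{p_i,r(i)}$. Since $h(i)=r(i)$ for some $i$, we have $x\notin C$.

Conversely, let $x$ be $\mathcal H$-quasi-generic. Put $h(i)=k$ if $x\in U_{\rho_i,k}$, and $h(i)=0$ if there is no such $k$. For $r\in\omega^\omega\cap V$ and $m<\omega$, the set $\Omega\setminus\bigcup_{i\geq m}U_{\rho_i,r(i)}$ belongs to $\mathcal H$. So $h(i)=r(i)$ for some $i\geq m$.
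\end{proof}

\begin{theorem}\label{half}
For every ideal $\id$ on $\omega$, the following are equivalent:
\begin{enumerate}
\item $\li$ adds a half Cohen real;
\item $\mi$ adds a half Cohen real;
\item $\hc\leq_K\restr{\id}{X}$ for some $X\in\id^+$;
\item $\pr\leq_K\restr{\id}{X}$ for some $X\in\id^+$.
\end{enumerate}
For $X$ as in (3) or (4), the condition $X^{<\omega}$ forces, in both posets, that there is a half Cohen real.
\end{theorem}

\begin{proof}
By Proposition \ref{basic}(3), the same sets $X$ satisfy (3) and (4). If there is no such set, then $\Omega$ is $\id$-thin with respect to $\mathcal H$, by Lemma \ref{witness}(2). Theorem \ref{main} and Lemma \ref{compact} then show that (1) and (2) fail.

The remaining implication is Theorem 5.4 of \cite{GNR}, whose short proof we recall. Let $\varphi:X\to\omega^{<\omega}$ be a Kat\v{e}tov function for (3). Each $H_r$ is a tree, so we may lengthen the values of $\varphi$ and assume that they are nonempty. Below $X^{<\omega}$, let $\dot h$ name $\varphi(\dot r_{gen}(0))\cat\varphi(\dot r_{gen}(1))\cat\cdots$. Given $S\leq X^{<\omega}$, $r\in\omega^\omega$ and $m<\omega$, take $\tau\in S$ with $|\tau|\geq m$ and $\suc_S(\tau)\in\id^+$. Put $\ell=\sum_{j<|\tau|}|\varphi(\tau(j))|\geq m$ and $r'(i)=r(\ell+i)$. Some $n\in\suc_S(\tau)$ has $\varphi(n)\notin H_{r'}$, and then $S_{\tau\cat n}$ forces that $\dot h$ and $r$ agree at a coordinate $\geq m$.
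\end{proof}

\section{Adding half Cohen reals without Cohen reals.}

We now prove that no restriction of $\pr$ to a positive set is Kat\v{e}tov above $\nwd$. In view of Proposition \ref{basic}, this could be deduced from $\nwd\not\leq_K\hc$, which is obtained in \cite[Proposition 5.6]{GNR} by a forcing and absoluteness argument going back to \cite{KL}. We give a direct proof of a stronger fact, which is needed in Section 5. The idea of spending one independent coordinate to avoid each point of a countable set was suggested by the use of infinite dimension in \cite{Z}.

\begin{lemma}\label{key}
Let $X\in\pr^+$ and $f:X\to2^\omega$. Let $Q=\{q_i:i\geq1\}\subseteq2^\omega$ be disjoint from $f[X]$. Then there is a $\pr$-positive $Y\subseteq X$ such that $\overline{f[Y]}$ contains at most one point of $Q$.
\end{lemma}

\begin{proof}
Fix $\pi\in\Pi$ with $\pi[X]=\omega$, and put
\[
X_{i,k}=\{n\in X:p_i(\pi(n))=k\},\qquad E_{i,k}=\overline{f[X_{i,k}]}.
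\]
By \eqref{indep} and compactness, $\bigcap_iE_{i,k_i}\neq\emptyset$ for every sequence $(k_i)_{i<\omega}$.

\begin{claim}
There are $j<\omega$ and a compact set $C$, with $|C\cap Q|\leq1$, that meets $E_{j,k}$ for every $k$.
\end{claim}

\begin{proofclaim}
If $q_j\in\bigcap_kE_{j,k}$ for some $j\geq1$, take $C=\{q_j\}$. Otherwise, for each $i\geq1$ choose $k_i$ with $q_i\notin E_{i,k_i}$. Then $C=\bigcap_{i\geq1}E_{i,k_i}$ is disjoint from $Q$ and meets every $E_{0,k}$.
\end{proofclaim}

Choose $n_k\in X_{j,k}$ with $d(f(n_k),C)<2^{-k}$, and let $Y=\{n_k:k<\omega\}$. Then $p_j\circ\pi$ maps $Y$ onto $\omega$, and $\overline{f[Y]}\subseteq C\cup f[Y]$.
\end{proof}

\begin{theorem}\label{example}
Every generic extension by $\lav(\pr^+)$ or by $\mil(\pr^+)$ contains a half Cohen real over $V$ and no Cohen real over $V$.
\end{theorem}

\begin{proof}
For the first assertion, apply Theorem \ref{half} with $X=\omega$. For the second, let $X\in\pr^+$ and $f:X\to2^\omega$. Apply Lemma \ref{key} to a countable dense set $Q$ disjoint from $f[X]$. The resulting set $\overline{f[Y]}$ is nowhere dense. Hence $2^\omega$ is $\pr$-thin with respect to the closed nowhere dense sets, and Theorem \ref{main} applies.
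\end{proof}

The forcing $\mil(\pr^+)$ is proper and preserves Baire category, like every forcing of its form \cite[Section 3]{SZ}. So it has all the properties in Theorem \ref{zap}. In contrast, $\lav(\pr^+)$ also adds a dominating real.

We turn to the question of Khomskii and Laguzzi. A nonempty tree $T\subseteq\omega^{<\omega}$ is \emph{infinitely often equal} if, for each $t\in T$, there is $j>|t|$ such that $\{s(j):t\subseteq s\in T,\ |s|>j\}=\omega$. These trees, ordered by inclusion, form $\mathbb{IE}$.

\begin{theorem}\label{ie}
There is $T^*\in\mathbb{IE}$ such that $\mathbb{IE}$ below $T^*$ is isomorphic to $\mil(\pr^+)$. In particular, $T^*$ forces that there is no Cohen real over $V$.
\end{theorem}

\begin{proof}
Fix a bijection $j\mapsto(\sigma_j,\theta_j)$ from $\omega$ onto $\omega^{<\omega}\times\Pi$. Define a continuous map $\Phi:\omega^\omega\to\omega^\omega$ by
\[
\Phi(x)(j)=\begin{cases}\theta_j(x(|\sigma_j|))&\text{if }\sigma_j\subseteq x,\\0&\text{otherwise.}\end{cases}
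\]
It has a continuous left inverse $\Psi$, given recursively by $\Psi(z)(m)=z(j)$, where $\sigma_j=\restr{\Psi(z)}{m}$ and $\theta_j$ is the identity. So $\Phi$ is a homeomorphism onto the closed set $\{z:\Phi(\Psi(z))=z\}$. Let $T^*$ be the pruned tree with this set of branches. The equation $[\hat T]=\Phi[[T]]$ defines an order isomorphism $T\mapsto\hat T$ from the nonempty pruned subtrees of $\omega^{<\omega}$ onto those of $T^*$. It remains to show that $T\in\mil(\pr^+)$ if and only if $\hat T\in\mathbb{IE}$.

$(\Rightarrow)$ Let $t\in\hat T$. There are $\sigma\in T$ and $\pi\in\Pi$ such that $\Phi[[T_\sigma]]\subseteq\langle t\rangle$ and $\pi[\suc_T(\sigma)]=\omega$. The functions $p_i\circ\pi$ are pairwise distinct and all map $\suc_T(\sigma)$ onto $\omega$. So there is $j>|t|$ with $\sigma_j=\sigma$ and $\theta_j[\suc_T(\sigma)]=\omega$. Then $\Phi(x)(j)$ takes every value as $x$ ranges over $[T_\sigma]$.

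$(\Leftarrow)$ Let $\tau\in T$, and choose $t\in\hat T$ with $[\hat T_t]\subseteq\Phi[[T_\tau]]$. There is $j$ such that $x\mapsto\Phi(x)(j)$ maps $[T_\tau]$ onto $\omega$. This map would be constant unless $\tau\subseteq\sigma_j\in T$. Moreover, $\theta_j[\suc_T(\sigma_j)]\supseteq\omega\setminus\{0\}$, so $\pi_0\circ\theta_j$ maps $\suc_T(\sigma_j)$ onto $\omega$. Thus $\suc_T(\sigma_j)\in\pr^+$.
\end{proof}

The example is optimal in two ways. First, the forcings associated with $\pr$ add quasi-generic points only when every half Cohen real already provides them.

\begin{theorem}
Let $\C$ be as in Theorem \ref{main}. The following are equivalent:
\begin{enumerate}
\item $\lav(\pr^+)$, or equivalently $\mil(\pr^+)$, adds a $\C$-quasi-generic point;
\item every generic extension with a half Cohen real over $V$ contains a $\C$-quasi-generic point.
\end{enumerate}
\end{theorem}

\begin{proof}
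Theorem \ref{example} gives $(2)\Rightarrow(1)$. Assume (1). By Theorem \ref{main} there is a $\pr$-witness $f$, and by Proposition \ref{basic}(2) we may assume that its domain is $\omega$. Put $E_{i,k}=\overline{f[p_i^{-1}\{k\}]}$.

For each $C\in\C$ and each $i$, some $E_{i,k}$ misses $C$. Otherwise, choose $n_k\in p_i^{-1}\{k\}$ with $d(f(n_k),C)<2^{-k}$. By \eqref{seq}, $C\cup\{f(n_k):k<\omega\}\in\C$, although its preimage is $\pr$-positive.

Now let $h$ be a half Cohen real. By \eqref{indep} and compactness, there is $x\in\bigcap_iE_{i,h(i)}$. For $C\in\C$ from $V$, choose $r\in V$ with $C\cap E_{i,r(i)}=\emptyset$ for all $i$. As $h$ agrees with $r$ somewhere, $x\notin C$.
\end{proof}

Second, the Borel complexity of $\pr$ cannot be lowered. Recall that $\id$ is a \emph{$P^+$ ideal} if every decreasing sequence of positive sets has a positive pseudo-intersection. Every $G_{\delta\sigma}$ ideal is $P^+$; see \cite[Proposition 3.2]{FKL}.

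\begin{proposition}\label{pplus}
If $\id$ is $P^+$, in particular if it is $G_{\delta\sigma}$, then neither $\li$ nor $\mi$ adds a half Cohen real.
\end{proposition}

\begin{proof}
Let $X\in\id^+$ and $f:X\to\Omega$. By compactness, there is $y\in\Omega$ such that all the sets $\{n\in X:d(f(n),y)<2^{-m}\}$ are positive. Let $Y\subseteq X$ be a positive pseudo-intersection of them. Then $\{y\}\cup f[Y]\in\mathcal H$ by \eqref{seq}. So $\Omega$ is $\id$-thin, and we conclude by Theorem \ref{main} and Lemma \ref{compact}.
\end{proof}

\section{The case of ultrafilters.}

For an ultrafilter $\mathcal U$, the forcing $\lav(\mathcal U)$ is $\sigma$-centered. It is known that, even when $\mathcal U$ is a $P$-point, it may fail to have the Laver property while adding no Cohen real \cite{GNR,HO}. By Proposition \ref{pplus}, those examples add no half Cohen real. Here we construct one that does. Recall that $\mathcal U$ is \emph{nowhere dense} if every $f:\omega\to2^\omega$ maps some member of $\mathcal U$ onto a nowhere dense set.

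\begin{lemma}\label{step}
Let $\mathcal F\subseteq\pr^+$ be nonempty and closed under finite intersections, with $|\mathcal F|<\mathfrak b$. For every $f:\omega\to2^\omega$ there is a closed nowhere dense set $N$ such that $F\cap f^{-1}[N]\in\pr^+$ for all $F\in\mathcal F$.
\end{lemma}

\begin{proof}
Extend $\mathcal F$ to an ultrafilter disjoint from $\pr$, and let $y$ be the limit of $f$ along it. The sets $F_m=F\cap f^{-1}[\langle\restr{y}{m}\rangle]$, for $F\in\mathcal F$ and $m<\omega$, are positive and form a downward directed family. Take disjoint countable dense sets $Q_0,Q_1\subseteq2^\omega$ that avoid $\{y\}\cup f[\omega]$. By Lemma \ref{key} for $Q_0\cup Q_1$, each $F_m$ has a positive subset $Y$ such that $\overline{f[Y]}$ misses $Q_0$ or misses $Q_1$. By directedness, one of the two sets works for all $F_m$. Call it $Q=\{q_i:i<\omega\}$, and choose corresponding positive sets $Y_{F,m}\subseteq F_m$.

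The set $E_F=\{y\}\cup\bigcup_m\overline{f[Y_{F,m}]}$ is compact and disjoint from $Q$. For $g\in\omega^\omega$, let $M_g=2^\omega\setminus\bigcup_i\langle\restr{q_i}{g(i)}\rangle$. These sets are closed, miss $Q$ and increase with $g$, and each $E_F$ is contained in some $M_{g_F}$. Take $g$ eventually dominating every $g_F$, and list as $(N_j)_{j<\omega}$ the sets $M_{g'}$ with $g'$ a finite modification of $g$. Then
\[
N=\{y\}\cup\bigcup_j\bigl(N_j\cap\langle\restr{y}{j}\rangle\bigr)
\]
is closed and misses $Q$, so it is nowhere dense. Given $F\in\mathcal F$, there is $j$ with $E_F\subseteq N_j$, and then $Y_{F,j}\subseteq F\cap f^{-1}[N]$.
\end{proof}

\begin{theorem}\label{ultra}
If $\mathfrak b=\mathfrak c$, there is an ultrafilter $\mathcal U$ such that $\lav(\mathcal U)$ adds a half Cohen real and no Cohen real.
\end{theorem}

\begin{proof}
List the functions from $\omega$ to $2^\omega$ as $(f_\alpha)_{\alpha<\mathfrak c}$. Starting from $\{\omega\}$, use Lemma \ref{step} to build a continuous increasing chain of families $\mathcal F_\alpha\subseteq\pr^+$, closed under finite intersections and of size at most $|\alpha|+\aleph_0$, such that $f_\alpha$ maps a member of $\mathcal F_{\alpha+1}$ onto a nowhere dense set. Extend their union to an ultrafilter $\mathcal U$ disjoint from $\pr$. The dual ideal of $\mathcal U$ contains $\pr$, so $\lav(\mathcal U)$ adds a half Cohen real by Theorem \ref{half}. Since $\mathcal U$ is nowhere dense, Theorem \ref{known} shows that it adds no Cohen real.
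\end{proof}

\begin{coro}
The existence of a $\sigma$-centered forcing that adds a half Cohen real and no Cohen real is independent of $\mathsf{ZFC}$.
\end{coro}

\begin{proof}
Theorem \ref{ultra} gives one direction. For the other, such a forcing is atomless below any condition that forces a half Cohen real. B{\l}aszczyk and Shelah \cite{BS} proved that if some atomless $\sigma$-centered forcing adds no Cohen real, then there is a nowhere dense ultrafilter. Shelah \cite{Sh} proved that consistently there is no such ultrafilter.
\end{proof}

So some hypothesis is needed in Theorem \ref{ultra}. We have not determined the weakest one, and our methods do not decide the ccc case in $\mathsf{ZFC}$.

\begin{question}
Does $\mathsf{ZFC}$ prove that some ccc forcing adds a half Cohen real and no Cohen real? Does the existence of a nowhere dense ultrafilter imply that some $\sigma$-centered forcing does?
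\end{question}

\end{document}
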